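# The closing of the last mode in a disordered film at $T=0$: a discontinuous transition between two insulating regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance of a gated waveguide with bounded static disorder is found to exponential accuracy near the point where its last mode closes. The calculation is made for a lattice model, with all transverse modes retained and with no expansion in the disorder. It covers a wire of any cross-section and an infinitely wide film, whose conductance per unit width is self-averaging. The conductance decays exponentially with length on both sides of the cut-off, but the decay rate jumps there at every disorder strength. At weak disorder it changes by a factor of two. The finite-length rounding of the jump is obtained in closed form. The crossover length diverges, up to a logarithm, as the wavelength of the marginal mode in a wire and as the square of that wavelength in a film.

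## 1. INTRODUCTION

A gate can drive a planar electron system from a good conductor to an insulator. Tarasov [1] proposed a one-particle account of this effect, in which the layer is a three-dimensional waveguide and the gate closes its modes one after another. He attributed metallic conduction to the presence of several extended modes and identified the closing of the last one with a metal-insulator transition. The calculation assumes weak scattering and omits the tunnelling current. As noted in [1], these approximations are not justified for a marginal mode. It therefore leaves open whether a singularity survives in the presence of disorder.

The absence of a metal near the cut-off is well established. Strips of finite width are localized [2], and so are the states near a fluctuation edge of the spectrum in any dimension [3,4]; see [5] for a recent treatment of waveguides. A recent preprint reports pure point spectrum on the square lattice at all strengths of uniformly distributed disorder [6]. These results do not give the value of the exponent with which the conductance decays.

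The closest work on that exponent concerns random barriers. Lifshitz and Kirpichenkov [7] showed for dilute impurities that rare resonant configurations can dominate the transparency of a wide barrier. Raikh and Ruzin [8] studied the role of rare, highly transparent regions. For a strictly one-dimensional barrier, Marchenko, Molchanov and Pastur [9] related the decay rate of the mean transmission to the moment of order $-1$ of the growing solution. Outside the spectrum the relevant order is $-2$, so for a single chain their work leads one to expect a jump at the edge. Transmission through fluctuation states of a chain was studied numerically in [10].

In this paper the jump is proved for wires of arbitrary cross-section and for two-dimensional films, where no finite transfer matrix is available. It follows from a formula that is uniform in the length and in the distance from the cut-off, and that also gives the finite-size scaling function. To my knowledge neither result has been obtained before. The physical picture, a resonant centre joined to the contacts by rare filaments, is that of [7,8]. What is shown here is that at finite disorder this picture gives the exact exponent: interference does not suppress its contribution, and no chain of resonances exceeds it.

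## 2. STATEMENT OF THE PROBLEM AND THE RESULT

Consider the lattice $\mathbb Z^d\times F$, where $F$ is a connected set of $M$ sites. For a film $d=2$, the in-plane coordinates are $x,y$, and $z\in F$ labels the layers. For a wire $d=1$, the set $F$ is the whole cross-section, and $y$ is to be omitted. The distance $|a-f|$ between two sites is the larger of their separations in $x$ and $y$. The sites $a_x=(x,0,z_0)$, with $z_0$ fixed, form the *axis*.

The Hamiltonian, counted from the Fermi energy, is

$$A=-\Delta+K+V. \tag{1}$$

Here $\Delta$ is the Laplacian on $\mathbb Z^d$. The matrix $K$ acts on $z$. Its off-diagonal elements are $-1$ on the bonds of $F$ and zero otherwise. Its real diagonal contains the gate potential, which sets the effective thickness. The potentials $V_a$ are independent and identically distributed on $[0,w]$, with a density that lies between two positive constants on this interval. The strength $w>0$ is arbitrary.

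Let $\delta=-\min\operatorname{spec}K$ be the longitudinal energy of the lowest mode, counted from the lower bound of the potential. Extended modes exist for $\delta>0$. Fix any matrix $K_*$ with $\delta=0$. The gate may vary the diagonal of $K$ in any way near $K_*$.

The sample $S$ occupies $1\le x\le L$. Each site of its two end faces is joined to an ungated ideal lead with self-energy $-i\gamma$, $\gamma>0$, so a current can flow below the cut-off too. Let $\Pi$ project onto the faces and let $A_\Lambda$ be the restriction of $A$ to a set $\Lambda$. Write

$$G_\Lambda=(A_\Lambda-i\gamma\Pi)^{-1},\qquad G=G_S,\qquad \mathcal G_\Lambda=A_\Lambda^{-1}.$$

These matrices are symmetric, and for finite sets they exist almost surely. The Landauer conductance is

$$g=4\gamma^2\sum_{a\in\text{left face}}\ \sum_{f\in\text{right face}}|G(a,f)|^2 . \tag{2}$$

Flux conservation gives

$$\operatorname{Im}G_\Lambda(b,b)=\gamma\sum_{e\in\text{faces}}|G_\Lambda(e,b)|^2 . \tag{3}$$

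In particular, $|G_\Lambda(a,f)|\le1/\gamma$ when both sites lie on the faces.

For the wire put $\sigma=\langle g\rangle$. For a film of width $W$ put $\sigma=\lim_{W\to\infty}g/W$. This limit exists almost surely and is not random. Indeed, let $(A_S-i\gamma\Pi)\psi=h$. Solving slice by slice gives $\|\psi\|\le C^L(\|\Pi\psi\|+\|h\|)$, while $\gamma\|\Pi\psi\|^2\le\|\psi\|\|h\|$. Hence $\|G\|$ is bounded uniformly in $V$ and $W$. Conjugation with a slowly growing exponential then shows that $G$ decays exponentially in $y$. Each column thus contributes to (2) a local function of $V$, up to a uniformly small error, and the law of large numbers applies. The limit is the same for hard and periodic side walls.

We may therefore work with $\langle g\rangle/W$ at a finite period $W\ge L^3$, all estimates being uniform in $W$. In both geometries

$$\sigma=4\gamma^2\sum_{a\in\text{left face},\ y_a=0}\ \sum_{f\in\text{right face}}\langle|G(a,f)|^2\rangle , \tag{4}$$

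and the roles of the two faces can be interchanged.

The answer involves the moments of the tunnelling amplitude through the slab $1\le x\le n$ exactly at the cut-off:

$$m_s(n)=\big\langle\mathcal G_{[1,n]}(a_1,a_n)^s\big\rangle_{K=K_*},\qquad \alpha_s=-\lim_{n\to\infty}\frac{\ln m_s(n)}{n},\qquad s>0 . \tag{5}$$

It also involves the Lifshitz exponent

$$I(\delta)=Mv_d\,\delta^{-d/2}\ln(1/\delta)\quad(\delta>0),\qquad I(\delta)=\infty\quad(\delta\le0). \tag{6}$$

Here $v_d$ is the volume of the ball whose lowest Dirichlet eigenvalue is $1$. Thus $v_1=\pi$ and $v_2=\pi j_0^2$, with $j_0$ the first zero of $J_0$.

**Theorem.** *For every $\varepsilon>0$ there are a length $L_0$ and a neighbourhood of $K_*$ such that, for all $L\ge L_0$ and all $K$ in that neighbourhood,*

$$\left|-\frac{\ln\sigma}{L}-\min\Big\{\alpha_2,\ \alpha_1+\frac{I(\delta)}{L}\Big\}\right|\le\varepsilon . \tag{7}$$

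*At every disorder strength,*

$$0<\alpha_1<\alpha_2\le2\alpha_1 . \tag{8}$$

*If $w\to0$ with the distribution of $V/w$ fixed, then*

$$\alpha_s=(s+o(1))\sqrt{\langle V\rangle},\qquad s=1,2 . \tag{9}$$

The proof occupies Sections 3–5. The positive constants $C,c$ may depend on the model and on $s$, but not on $L$, $W$, $\varepsilon$ or on $K$ near $K_*$. Dependence on $\varepsilon$ is shown by a subscript. We write $\ln_+t=\max(\ln t,0)$.

## 3. REDUCTION TO LOCAL PROPAGATORS

### 3.1. The general relations

If $A_\Lambda$ is bounded below by a positive number, its inverse is a convergent sum over lattice paths in $\Lambda$:

$$\mathcal G_\Lambda(a,f)=\sum_{\text{paths }a\to f}\ \prod_{\text{visits }u}\frac1{D_u+V_u},\qquad D_u=2d+K(z_u,z_u)>0 . \tag{10}$$

Consequently $\mathcal G_\Lambda$ is nonnegative, increases with $\Lambda$, and dominates $|G_\Lambda|$ entrywise. Its values at neighbouring sites differ by a bounded factor.

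The Hermitian part of $e^{\lambda x}Ae^{-\lambda x}$ is at least $A-2(\cosh\lambda-1)$, and likewise for $y$. This yields the Combes–Thomas estimate: if $A_\Lambda\ge\eta>2(\cosh\lambda-1)$, then

$$\mathcal G_\Lambda(a,f)\le\frac{e^{-\lambda|a-f|}}{\eta-2(\cosh\lambda-1)} . \tag{11}$$

In a slab or cube of size $R$ the Dirichlet gap gives $A_\Lambda\ge cR^{-2}$ whenever $\delta\le cR^{-2}$, and then $\mathcal G_\Lambda\le CR^2$.

Let $\Lambda_1,\Lambda_2\subset\Lambda$ be either equal, or disjoint and non-adjacent. For $a\in\Lambda_1$ and $f\in\Lambda_2$, two applications of the resolvent identity give

$$G_\Lambda(a,f)=G_{\Lambda_1}(a,f)+\sum G_{\Lambda_1}(a,u)\,G_\Lambda(u',v')\,G_{\Lambda_2}(v,f). \tag{12}$$

The sum runs over the bonds $(u,u')$ leaving $\Lambda_1$ and $(v,v')$ leaving $\Lambda_2$. The first term is absent in the disjoint case.

### 3.2. Averaging over individual sites

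We use the basic estimate of the fractional moment method [3,4]. Averaging over $V_a$ and $V_f$ alone, with all other potentials fixed, gives

$$\mathsf P\big(|G_\Lambda(a,f)|>t\big)\le C/t,\qquad \langle|G_\Lambda(a,f)|^s\rangle\le C\quad(0<s<1). \tag{13}$$

The leads do not spoil it. The relevant $2\times2$ block of $G_\Lambda$ is $(\xi+X)^{-1}$, where $\xi=(V_a+V_f)/2$, and $X$ does not depend on $\xi$ and has $\operatorname{Im}X\le0$. In triangular form this block is seen to have norm at most $4/\min_j|\xi+\lambda_j|$, with $\lambda_j$ the eigenvalues of $X$. Integration over $\xi$ gives (13).

The dependence on one potential $V_b$, with $b\ne a,f$, is explicit:

$$G_\Lambda(b,b)=\frac1{V_b-\Sigma_b},\qquad G_\Lambda(a,f)=G_{\Lambda\setminus b}(a,f)+\frac{\chi(a)\chi(f)}{V_b-\Sigma_b},\qquad \chi(a)=\frac{G_\Lambda(a,b)}{G_\Lambda(b,b)} . \tag{14}$$

Neither $\chi$ nor $\Sigma_b$ depends on $V_b$. Up to a bounded constant, $\Sigma_b$ is the sum of $G_{\Lambda\setminus b}(u,v)$ over the neighbours $u,v$ of $b$. Three consequences will be needed.

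*Joining.* The ratio $G(a,b)G(b,f)/G(a,f)$ equals $-\partial\ln G(a,f)/\partial V_b$. By (14) it consists of at most two terms $\pm1/(V_b-r)$ with $r$ independent of $V_b$. Averaging over $V_b$ alone therefore gives

$$\Big\langle\ln_+\Big|\frac{G(a,b)G(b,f)}{G(a,f)}\Big|\Big\rangle\le C . \tag{15}$$

This inequality will control destructive interference.

*Removal.* By (14), the ratio $G_{\Lambda\setminus b}(a,f)/G_\Lambda(a,f)$ is zero or has the form $(V_b-\Sigma_b)/(V_b-r)$. Average over $V_b$ and the neighbouring potentials, using (13) for $\Sigma_b$. This gives

$$\Big\langle\ln_+^2\Big|\frac{G_{\Lambda\setminus b}(a,f)}{G_\Lambda(a,f)}\Big|\Big\rangle\le C . \tag{16}$$

If all sites adjacent to a segment of the axis are removed one by one, the propagator between its ends becomes the reciprocal of a tridiagonal determinant with bounded entries. Hence, for $n\ge1$,

$$\big\langle\ln_+\big(1/|G(a_x,a_{x+n})|\big)\big\rangle\le Cn , \tag{17}$$

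where only sites within two bonds of the segment are averaged. Estimates (13) and (15)–(17) require only that the averaged potentials be independent, with bounded densities on $[0,w]$.

*Resonance.* Take $\Lambda=S$ and let $\Gamma=\operatorname{Im}\Sigma_b$. By (3), $\Gamma=\gamma\sum_e|\chi(e)|^2$. Call an interior site $b$ *resonant* if the interval $|V_b-\operatorname{Re}\Sigma_b|\le\Gamma$ lies in $[0,w]$. Since

$$\inf_{Z\in\mathbb C}\int_{-1}^1\Big|Z+\frac1{t-i}\Big|^2dt>0,$$

the average of $|G(a,f)|^2$ over $V_b$ is then at least $c|\chi(a)\chi(f)|^2/\Gamma$. Sum this over $f$ with $a=a_1$, and over $a$ with $f=a_L$, and add the results. The sum over both faces cancels $\Gamma$, and

$$\sigma\ge c\,\big\langle\min\{|\chi(a_1)|^2,|\chi(a_L)|^2\}\ \mathbf 1_{b\text{ resonant}}\big\rangle . \tag{18}$$

### 3.3. The tunnelling exponents

The quantities (5) are of the type studied as annealed Lyapunov exponents of a random walk in a nonnegative potential [11]. Joining paths in adjacent slabs gives $m_s(n+n')\ge m_s(n)m_s(n')$. Also $C^{-n}\le\mathcal G_{[1,n]}(a_1,a_n)\le Cn^2$. The limit (5) therefore exists, is finite, and obeys $m_s(n)\le e^{-\alpha_sn}$. By Hölder's inequality $\alpha_s$ is concave, hence continuous, for $s>0$. Moreover $m_2\ge m_1^2$, so $\alpha_2\le2\alpha_1$.

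Every path across the slab contains a self-avoiding path of $n$ sites starting at $a_1$. The probability that some such path has at least $n/2$ sites with $V\le\eta$ is at most $(C\sqrt\eta)^n$. Choose $\eta$ so that this is below $e^{-(\alpha_1+1)n}$. Outside this event, comparison of (10) with the same sum at $V=0$ gives $\mathcal G_{[1,n]}(a_1,a_n)\le Cn^2e^{-cn}$. Thus $\alpha_s>0$ for all $s$, and

$$m_2(n)\le Cn^2e^{-cn}m_1(n)+Cn^4e^{-(\alpha_1+1)n}.$$

This proves (8).

Let $a,f$ be any sites on opposite faces of the slab. Join a path from $a$ to $f$ to a path between the mirror images of $f$ and $a$ in the next slab. After a translation in $y$, one more slice at each end suffices to return to the axis. Therefore

$$\langle\mathcal G_{[1,n]}(a,f)^s\rangle\le C\,m_s(2n+2)^{1/2}\le Ce^{-\alpha_sn}. \tag{19}$$

Now let $B_R(a)=\{u:|u-a|\le R\}$, and let $\tau_s(R)$ be the maximum of $\langle\mathcal G_{B_R(a)}(a,u)^s\rangle$ over $a$ and $|u-a|=R$. Cut each path at its last visit to the central slice parallel to the face containing $u$. The first part contributes at most $CR^2$, and (19) applies to the second, also with $x$ and $y$ interchanged. So

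$$\tau_s(R)\le CR^Ce^{-\alpha_sR}. \tag{20}$$

For each fixed $R$, continuity extends (20), with the prefactor doubled, to a neighbourhood of $K_*$.

### 3.4. Extension to large distances

For $s<1$ we follow the finite-volume argument of [4]. Apply (12) with $\Lambda_1=\Lambda\cap B_R(a)$ and $\Lambda_2=\Lambda\setminus B_{R+1}(a)$. The outer factors are independent of each other and of $V_{u'},V_{v'}$, so the middle factor can be averaged by (13). Each such step advances by $R+2$ and contributes a factor $CR^2\tau_s(R)$. Fixing a large $R$ and iterating, we find that for $K$ near $K_*$ and all $\Lambda\subset S$,

$$\langle|G_\Lambda(a,f)|^s\rangle\le C_\varepsilon\,e^{-(\alpha_s-\varepsilon)|a-f|}. \tag{21}$$

For $s=2$ the estimate (13) is not available. Suppose instead that $A_\Omega\ge1/J$ on a set $\Omega$, and make the same expansion of $\mathcal G_\Omega$. Bound every middle factor, and the last one, by $J$. The remaining factors in each term belong to disjoint sets and are independent. Minkowski's inequality gives

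$$\big\langle\mathcal G_\Omega(a,f)^2\,\mathbf 1_{A_\Omega\ge1/J}\big\rangle\le J^2\big[CR^4J^2\tau_2(R)\big]^{\lfloor|a-f|/(R+2)\rfloor}. \tag{22}$$

Write $\tau_2(R)=e^{-\beta(R)R}$. Taking $\Omega=B_{R^2}(a)$ and $J=CR^4$, we obtain

$$\beta(R^2)\ge(1-2/R)\,\beta(R)-C\ln R/R\qquad\text{if }\delta\le cR^{-4}.$$

Start from a large $R_0$ with $\beta(R_0)>0$. Along the scales $R_k=R_0^{2^k}$ the losses are summable. As long as the condition on $\delta$ holds,

$$\beta(R_k)\ge\beta_\infty:=(1-4/R_0)\beta(R_0)-C\ln R_0/R_0 .$$

Finally, use (22) with $J=L^3$ and a scale $R_k$ between $\ln^2L$ and $\ln^4L$. If $\beta_\infty>0$, $\delta\le L^{-1/2}$ and $|a-f|\ge L-1$, then as $L\to\infty$,

$$\big\langle\mathcal G_\Omega(a,f)^2\,\mathbf 1_{A_\Omega\ge L^{-3}}\big\rangle\le e^{-(\beta_\infty-o(1))L}. \tag{23}$$

By (20), one can choose $R_0$ so that $\beta_\infty\ge\alpha_2-\varepsilon$ for all $K$ near $K_*$.

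### 3.5. The weak disorder limit

For $s=1$ and a single layer, (9) is known [12]. Here is a derivation covering both exponents. Put $\bar V=\langle V\rangle$ and $K=K_*$.

Each term of (10) is convex in $V$, so $\langle\mathcal G\rangle$ is at least the propagator in the constant potential $\bar V$. Summed over the exit face, the latter is comparable to $\sinh\lambda/\sinh((n+1)\lambda)$, where $2(\cosh\lambda-1)=\bar V$. By (11), exit sites with $|y|>n^3$ are negligible. Comparison with (19) gives $\alpha_1\le\lambda\le\sqrt{\bar V}$.

For the opposite bound take $R_0=\lceil w^{-1/2}\ln^2w\rceil$. Divide each layer of $B_{R_0}$ into cells with sides of order $w^{-1/4}$. By Hoeffding's inequality, all cell averages of $V$ exceed $(1-\varepsilon)\bar V$, except with probability $\exp(-c_\varepsilon w^{-1/4})$.

In a cell write $\psi=\bar\psi+\psi'$, where $\bar\psi$ is the mean. The kinetic energy is at least $c\sqrt w\|\psi'\|^2$. Outside the exceptional event, the potential energy is at least $(1-\varepsilon)^2\bar V\|\bar\psi\|^2-(w/\varepsilon)\|\psi'\|^2$. Hence $A_{B_{R_0}}\ge(1-2\varepsilon)\bar V$ for small $w$.

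Now use (11) with $2(\cosh\lambda-1)=(1-3\varepsilon)\bar V$, and the bound $CR_0^2$ on the exceptional event. This gives $\beta(R_0)\ge(2-C\varepsilon)\sqrt{\bar V}$. The constant in $\beta_\infty$ does not depend on $w$, and $\ln R_0/R_0=o(\sqrt w)$. Applied to a slab, (23) yields $\alpha_2\ge(2-C\varepsilon)\sqrt{\bar V}$. Together with $\alpha_2\le2\alpha_1\le2\sqrt{\bar V}$, this proves (9).

## 4. ANALYSIS OF THE RARE CONFIGURATIONS

### 4.1. The probability of a fluctuation well

Let $\delta\le\kappa^2$, and let $B$ be a cube of radius $\lceil N/\kappa\rceil$, with $N$ and $\varepsilon$ fixed. Call $B$ a *well* if $\min\operatorname{spec}A_B\le\varepsilon\kappa^2$. For small $\kappa$, uniformly in $K$ near $K_*$,

$$\mathsf P(B\text{ is a well})\le e^{-(1-C\varepsilon)I(\kappa^2)}. \tag{24}$$

Lifshitz tails with a logarithmic factor are known for a single layer [13]. We give the short argument needed here.

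The normalized ground state $\psi$ of a well obeys

$$\|\nabla\psi\|^2+(\psi,(K+\delta)\psi)+(\psi,V\psi)\le(1+\varepsilon)\kappa^2 ,$$

and all three terms are nonnegative. Its weight outside the set $\mathcal S=\{a\in B:V_a\le\kappa^{2-\varepsilon}\}$ is therefore at most $2\kappa^\varepsilon$.

Take any sequence $\kappa\to0$ and rescale in-plane lengths by $\kappa$. The gap of $K$ and the gradient bound imply that a subsequence of the states converges in $L^2$ to $\Phi\,\varphi(z)$. Here $\varphi>0$ is a transverse ground state, $\|\Phi\|=1$ and $\|\nabla\Phi\|^2\le1+\varepsilon$. By the Faber–Krahn inequality, the set $\{\Phi\ne0\}$ has volume at least $(1-\varepsilon)v_d$. In each layer the rescaled $\mathcal S$ must cover this set up to vanishing measure.

Thus $|\mathcal S|\ge n_0=(1-2\varepsilon)Mv_d\kappa^{-d}$ for all small $\kappa$. The probability of this is at most $2^{|B|}(C\kappa^{2-\varepsilon})^{n_0}$. Since $|B|=O(\kappa^{-d})=o(I(\kappa^2))$, (24) follows.

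### 4.2. A well tuned to resonance

Let $\delta=\kappa^2>0$ be small. Take a ball of volume $(1+\varepsilon)^dv_d\kappa^{-d}$ centred on the axis. Denote its radius by $\rho$ and the set of its sites in all layers by $\mathcal B$, and put $n=|\mathcal B|$. Surround it by concentric cubes $Q_1,Q_2$ of radii $N\rho$ and $N^2\rho$, where $N$ is a large constant fixed below. Assume that $Q_2$ lies well inside the sample.

Call a potential *low* if $V\le\varepsilon\kappa^2$ and *high* if $V\ge w/2$. Condition all potentials in $Q_2\setminus\mathcal B$ to be high. If those in $\mathcal B$ are high too, then $A_{Q_1}>0$. If they are all low, then $A_{Q_1}$ has a negative eigenvalue: use as a trial function the ground state of the ball times $\varphi(z)$, and note that $(1+\varepsilon)^{-2}+\varepsilon<1$ for small $\varepsilon$.

Pass from the first distribution to the second by resampling one site at a time. At some step, which concerns a definite site $b$, positivity is lost with probability at least $1/n$. When it is lost,

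$$A_{Q_1\setminus b}>0,\qquad V_b^{\rm low}\le\Sigma^{(1)}<V_b^{\rm high},$$

where $\Sigma^{(1)}$ is the self-energy of $b$ in $Q_1$. The probability that $V_b^{\rm low}<\kappa^5$ or $V_b^{\rm high}>w-\kappa^5$ is at most $C\kappa^3/\varepsilon<1/(2n)$.

Let $\mathcal R$ be the event that the sites of $Q_2\setminus b$ lie in the ranges prescribed at this step, that $A_{Q_1\setminus b}>0$, and that $\kappa^5\le\Sigma^{(1)}\le w-\kappa^5$. It does not involve $V_b$, and

$$\mathsf P(\mathcal R)\ge\frac{1}{2n}(c\varepsilon\kappa^2)^n\,c^{|Q_2|}\ge e^{-(1+C\varepsilon)I(\delta)}. \tag{25}$$

Given $\mathcal R$, the potentials outside $Q_1$ remain independent with bounded densities.

It remains to show that the rest of the sample does not detune the well. Since $\Sigma_b$ and $\chi$ do not depend on $V_b$, set $V_b=w$. On $\mathcal R$ we then have $A_{Q_1}>0$ and $1/w\le\mathcal G_{Q_1}(b,b)\le\kappa^{-5}$. Comparing neighbouring sites, we find that $\mathcal G_{Q_1}(u,v)$ lies between $e^{-C\rho}$ and $e^{C\rho}$ for all $u,v\in\mathcal B$. The constants $C,c$ in the rest of this subsection do not depend on $N$.

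By (13), with conditional probability tending to one as $\kappa\to0$, we have $|G_{S\setminus\mathcal B}(u',v')|\le e^\rho$ for all sites adjacent to $Q_1$ or $Q_2$ from outside. Also $A_{Q_2\setminus\mathcal B}\ge w/4$. Then (11) and (12) give, for $j=1,2$,

$$\big|G_{S\setminus\mathcal B}(a,f)-\mathcal G_{Q_j\setminus\mathcal B}(a,f)\big|\le e^{C\rho-cN^j\rho} \tag{26}$$

whenever $a\in Q_j\setminus\mathcal B$ and $f$ is adjacent to $\mathcal B$.

By the Schur complement formula, (26) with $j=1$ bounds the difference between the inverses of the $\mathcal B\times\mathcal B$ blocks of $G$ and $\mathcal G_{Q_1}$. For large $N$ it follows that

$$\big|G(u,b)/\mathcal G_{Q_1}(u,b)-1\big|\le e^{-\rho},\qquad u\in\mathcal B .$$

In particular $|\Sigma_b-\Sigma^{(1)}|\le2we^{-\rho}\le\kappa^5/2$, so $b$ is resonant.

Let $q_1$ be either of the two axis sites at distance $3$ from $Q_1$. Then $G(q_1,b)=\sum G_{S\setminus\mathcal B}(q_1,u')G(u,b)$, summed over the bonds leaving $\mathcal B$. Replace the first factor by $\mathcal G_{Q_2\setminus\mathcal B}(q_1,u')$. Every term now has a nonnegative real part, and the term on the axis contributes at least $e^{-CN\rho}$. By (26) with $j=2$, the error of the replacement is at most $e^{C\rho-cN^2\rho}$, which is negligible for large $N$.

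Fix such an $N$. Given $\mathcal R$, with probability $1-o(1)$,

$$b\text{ is resonant}\qquad\text{and}\qquad|\chi(q_1)|\ge e^{-CN\rho}. \tag{27}$$

### 4.3. Tunnelling filaments

Above the cut-off a long film contains many wells, and its propagator has no definite sign. Excluding all wells would cost a probability exponentially small in the area. We therefore condition only a narrow filament and control the rest by (15).

Fix $s\in\{1,2\}$ and $\varepsilon$. We claim that there are $p,\theta\ge0$ with $p+s\theta=\alpha_s+\varepsilon$ for which the following holds for $K$ near $K_*$. For any axis segment $[x_1,x_2]$ in $S$, of length $n=x_2-x_1$, there is an event $\mathcal F$ with

$$\mathsf P(\mathcal F)\ge e^{-pn},\qquad\Big\langle\ln_+\frac{e^{-\theta n}}{|G(a_{x_1},a_{x_2})|}\ \Big|\ \mathcal F\Big\rangle\le\varepsilon n+C_\varepsilon . \tag{28}$$

The event depends only on the slices $x_1+2<x<x_2-2$. The average is needed only over the slices $x_1-2\le x\le x_2+2$, and the bound is uniform in the other potentials.

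Choose a large $\ell$, and then $r$, so that the block $T=\{1\le x\le\ell,\ |y|\le r\}$ satisfies $\langle\mathcal G_T(a_1,a_\ell)^s\rangle\ge e^{-(\alpha_s+\varepsilon/4)\ell}$ at $K_*$. The logarithm of this propagator ranges over an interval of length $O(\ell)$, and the propagator is at most $C\ell^2$. Dividing that interval into unit pieces, we find $\theta\ge0$ such that

$$p_0:=\mathsf P\big(\mathcal G_T(a_1,a_\ell)\ge e^{-\theta\ell}\big)\ge2e^{-(\alpha_s+\varepsilon/2-s\theta)\ell}.$$

Call a translate of $T$ *open* if the corresponding event occurs.

Next take a small $\eta$ and put $R=\lceil\eta^{-2/3}\rceil$. Mark axis sites $b_0,\dots,b_k$ at spacing $\ell+1$, as many as fit at distance at least $R+4$ from both ends. Put one block between each consecutive pair. If no block fits, (28) follows from (17) with no conditioning.

Otherwise let $\mathcal F$ be the event that all blocks are open and that $V\ge\eta$ within distance $R$ of every marked site. For small $\eta$,

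$$\mathsf P(\mathcal F)\ge(p_0/2)^k(1-C\eta)^{CRn}\ge e^{-pn},$$

because $\eta R\to0$. The conditional distribution is a product over blocks and remaining sites. Its density relative to the original one is at most $2/p_0$ on a block and at most $2$ on a site. Hence (13), (16) and (17) remain valid, with constants that depend on $\ell,r$ but not on $\eta$. At the marked sites, (15) holds with a constant that is independent of $\ell$ and $r$ as well.

Let $T_i$ be the block between $b_i$ and $b_{i+1}$ together with these two sites. For $K$ near $K_*$, openness implies $\mathcal G_{T_i}(b_i,b_{i+1})\ge2c_0e^{-\theta\ell}$, with $c_0$ independent of $\ell$. Define

$$Y_i=\ln_+\big(c_0e^{-\theta\ell}/|G(b_i,b_{i+1})|\big).$$

Removing the sites adjacent to $T_i$ and using (16), we see that $\langle Y_i^2|\mathcal F\rangle$ is bounded uniformly in $\eta$.

Now apply (12) with $\Lambda_1=\Lambda_2=B_R(b_i)$. For $\delta\le\eta/2$ we have $A\ge\eta/2$ on this cube, so the first term is at least $2c_0e^{-\theta\ell}$. By (11), the outer factors of the remainder are bounded by a power of $1/\eta$ times $\exp(-c\eta^{-1/6})$. By (13), the remainder therefore tends to zero in probability as $\eta\to0$. Thus $\mathsf P(Y_i>0|\mathcal F)\to0$ uniformly, and the Cauchy–Schwarz inequality lets us fix $\eta$ so that $\langle Y_i|\mathcal F\rangle\le1$.

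Finally, join the pieces at the marked sites by (15), and estimate the two end pieces by (17). The mean loss in the logarithm, beyond $\theta\ell k\le\theta n$, is at most $Ck+C_\varepsilon$ with $C$ independent of $\ell$. Since $k\le n/\ell$ and $\ell$ may be taken larger than $C/\varepsilon$, this proves (28).

## 5. THE CONDUCTANCE NEAR THE CUT-OFF

It suffices to prove (7) with $C\varepsilon$ on the right. Throughout this section $K$ is close to $K_*$ and $L$ is large, depending on $\varepsilon$.

### 5.1. The upper bound

Choose $s<1$ with $\alpha_s\ge\alpha_1-\varepsilon$. Between the faces $|G|^2\le C_\varepsilon|G|^s$, so (4) and (21) give $\sigma\le e^{-(\alpha_1-C\varepsilon)L}$. This is the required bound when $I(\delta)\le\varepsilon L$.

Otherwise define a small $\kappa$ by $I(\kappa^2)=\min\{I(\delta),\alpha_2L\}$. Then $\delta\le\kappa^2\le L^{-1/2}$ and $1/\kappa=o(L)$.

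Let $\Omega$ be the part of $S$ with $|y|\le L^2$; for the wire $\Omega=S$. By (21), the sites $f\notin\Omega$ contribute at most $e^{-cL^2}$ to (4). For $f\in\Omega$ we have $G(a,f)-G_\Omega(a,f)=\sum G_\Omega(a,u)G(u',f)$, with $|u-a|\ge L^2$. This difference is bounded, so its square is at most a constant times its fourth root. The Cauchy–Schwarz inequality and (21) with exponent $1/2$ show that its mean square is also at most $e^{-cL^2}$.

Consider all cubes of radius $\lceil N/\kappa\rceil$ that meet $\Omega$, with the potential continued independently outside $S$. Their number is polynomial in $L$.

Suppose first that none of them is a well. A smooth quadratic partition of unity subordinate to these cubes (the IMS formula) gives

$$A_\Omega\ge\varepsilon\kappa^2-C\kappa^2/N^2\ge L^{-3},$$

once $N$ is fixed with $C/N^2\le\varepsilon/2$. Then $|G_\Omega|\le\mathcal G_\Omega$. By (23), these configurations contribute at most $e^{-(\alpha_2-C\varepsilon)L}$ to $\sigma$.

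Suppose next that a given cube $B$ is a well. Let $x_-$ and $x_+$ be the slices just outside it, so that $x_+-x_-=o(L)$. Apply (12) with $\Lambda_1=S\cap\{x<x_-\}$ and $\Lambda_2=S\cap\{x>x_+\}$. The two outer factors, the potentials in $B$, and the pair $V_{u'},V_{v'}$ are mutually independent. Hence (13) and (21) give

$$\sum_f\big\langle|G(a,f)|^s\,\mathbf 1_{B\text{ is a well}}\big\rangle\le e^{-(\alpha_1-C\varepsilon)L}\,\mathsf P(B\text{ is a well}).$$

If $x_-\le1$, expand on the right only. By (3), $|G(a,v')|^2\le|G(v',v')|/\gamma$, so averaging over $V_{v'}$ suffices and the same bound results. The case $x_+\ge L$ is symmetric.

Summing over the cubes and using (24), we obtain

$$\sigma\le e^{C\varepsilon L}\big(e^{-\alpha_2L}+e^{-\alpha_1L-I(\kappa^2)}\big). \tag{29}$$

If $\kappa^2\ne\delta$, then $I(\kappa^2)=\alpha_2L$ and the second term is smaller than the first. So (29) is the upper bound asserted in (7).

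### 5.2. The lower bound

Take a filament with $s=2$ from $a_1$ to $a_L$. By (28) and Markov's inequality, $|G(a_1,a_L)|\ge e^{-(\theta+C\varepsilon)L}$ with conditional probability at least $1/2$. On both sides of the cut-off, therefore,

$$\sigma\ge c\,e^{-(p+2\theta+C\varepsilon)L}\ge e^{-(\alpha_2+C\varepsilon)L}. \tag{30}$$

It remains to treat $\delta>0$ with $I(\delta)\le\alpha_2L$. In this case $\rho\le CL/\ln(1/\delta)$, so $N^2\rho\le\varepsilon L$ for small $\delta$, with $N$ as in Section 4.2. Place the tuned well at the centre of the sample.

On its left, let $q_1$ and $q_2$ be the axis sites at distance $3$ from $Q_1$ and $Q_2$ respectively. Connect $a_1$ to $q_2$ by a filament with $s=1$. Do the same on the right. The two filament events and $\mathcal R$ involve disjoint sets of sites. By (25) and (28), their joint probability is at least $e^{-pL-(1+C\varepsilon)I(\delta)}$.

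Condition on these three events. Use (28) from $a_1$ to $q_2$, use (17) from $q_2$ to $q_1$, and join the pieces by (15) at $q_2$ and $q_1$. None of these averages involves the potentials in $Q_1$. Since $G(a_1,b)/G(q_1,b)=\chi(a_1)/\chi(q_1)$, the conditional mean obeys

$$\Big\langle\ln_+\frac{e^{-\theta L/2}\,|\chi(q_1)|}{|\chi(a_1)|}\Big\rangle\le C\varepsilon L ,$$

and likewise on the right. The estimate (27) is unaffected by the filaments, because its proof averages only over sites adjacent to $Q_1$ and $Q_2$.

By (27) and Markov's inequality, with conditional probability at least $1/2$, the site $b$ is resonant and both $|\chi(a_1)|$ and $|\chi(a_L)|$ exceed $e^{-\theta L/2-C\varepsilon L}$. Now (18) gives

$$\sigma\ge c\,e^{-(p+\theta+C\varepsilon)L-(1+C\varepsilon)I(\delta)}\ge e^{-(\alpha_1+C\varepsilon)L-I(\delta)}. \tag{31}$$

The bounds (29)–(31) complete the proof of the theorem.

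### 5.3. The transition and its finite-size scaling

Let $L\to\infty$ at fixed $K$, and let $\alpha(K)$ denote either the upper or the lower limit of $-L^{-1}\ln\sigma$. The term $I(\delta)/L$ tends to zero for $\delta>0$ and is infinite for $\delta\le0$. Hence

$$\lim_{K\to K_*,\ \delta\le0}\alpha(K)=\alpha_2,\qquad\lim_{K\to K_*,\ \delta>0}\alpha(K)=\alpha_1<\alpha_2 . \tag{32}$$

The decay length of the conductance jumps when the first mode opens. The size of the jump does not depend on the contact parameter $\gamma$. By (9), the ratio of the two lengths tends to $2$ at weak disorder. In the film this is a property of almost every individual sample.

At small $\delta>0$, the two branches of (7) meet at the length

$$L_c(\delta)=\frac{Mv_d}{\alpha_2-\alpha_1}\,\delta^{-d/2}\ln\frac1\delta . \tag{33}$$

In a wire this is, up to the logarithm, proportional to the marginal wavelength, which was proposed in [1] as the correlation length. In a film it scales as the square of that wavelength.

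Equivalently, at fixed large $L$ the change occurs at

$$\delta_c(L)=\left[\frac{2Mv_d}{d(\alpha_2-\alpha_1)}\,\frac{\ln L}{L}\right]^{2/d}.$$

If $K\to K_*$ and $L\to\infty$ with $\delta/\delta_c(L)\to u$, then (7) gives

$$-\frac{\ln\sigma}{L}\ \longrightarrow\ \begin{cases}\alpha_2, & u\le1,\\[2pt] \alpha_1+(\alpha_2-\alpha_1)\,u^{-d/2}, & u\ge1.\end{cases} \tag{34}$$

The scaling function has a kink at $u=1$. Once the two limiting rates are given, its shape depends only on the dimension.

## 6. CONCLUDING REMARKS

The closing of the last mode remains a sharp singularity in the presence of bounded disorder, as was suggested in [1]. It is, however, discontinuous in the decay rate, and it separates two insulating regimes. Just above the cut-off a wide film has a number of extended modes proportional to $W$, and yet $\sigma$ decays exponentially. The two regimes differ in the mechanism of transmission. Below the cut-off the conductance follows the second moment of the tunnelling amplitude. Above it, a single resonant well makes the conductance follow the first moment.

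The result has definite limits. It is proved for a lattice model and to exponential accuracy. The sharp lower bound of the potential is essential, since for Gaussian disorder the spectrum has no edge. In the film the limit $W\to\infty$ is taken first, and the width needed to sample the dominant configurations is expected to grow exponentially with $L$ [8]. In a wire the statement concerns the ensemble mean, or an array of independent wires in parallel, and not the typical conductance of one wire. The thresholds of the higher modes have not been treated.
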